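\documentclass{amsart}
\usepackage{latexsym, amssymb, amsmath}

\newtheorem{conj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bk}{{\bf k}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Biharmonic submanifolds with parallel mean curvature levels]
{Biharmonic submanifolds \\ with parallel mean curvature levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020~{\em Mathematics Subject Classification.}~primary 58E20, secondary 53C43, 53A07}

\begin{document}

\begin{abstract}
We study biharmonic submanifolds of arbitrary dimension and codimension in Euclidean and hyperbolic spaces.
We prove that such a submanifold is minimal if the gradient lines of its mean curvature function
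are geodesic lines of curvature, that is, if the level sets of this function are mutually parallel.
The result is local and needs no hypothesis on the normal connection.
It is a partial answer to Chen's conjecture which contains the recent solutions for hypersurfaces
and for parallel normalized mean curvature vector.
It also settles the conjecture for multi-rotational submanifolds over a curve with arbitrary spherical factors.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider a smooth isometric immersion $\bx : (M,g) \rightarrow \E^N$ of a connected $n$-manifold,
with second fundamental form $h$ and mean curvature vector field $\bH$.
Writing $\Delta = {\rm div}\,\nabla$, we have $\Delta \bx = n\bH$.
One calls $M$ {\it biharmonic} when
\begin{equation}\label{biharmonic}
\Delta \bH = 0.
\end{equation}
Minimal submanifolds solve (\ref{biharmonic}), and B.-Y.~Chen \cite{Chen} predicted that nothing else does.

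\begin{conj}
Every biharmonic submanifold of $\E^N$ is minimal.
\end{conj}

Akutagawa and Maeta \cite{AM} proved this for properly immersed submanifolds, and conjectured that completeness is enough.
Without global assumptions, the early results concerned curves \cite{Dimi}, surfaces in $\E^3$ \cite{Chen}
and hypersurfaces in $\E^4$ \cite{HV}.
Three much larger classes have been treated in recent preprints:
(a) hypersurfaces of any dimension \cite{Abraham}, \cite{FHY1}, \cite{Wang1};
(b) submanifolds for which $\bH/|\bH|$ is parallel in the normal bundle \cite{FHY2};
(c) surfaces of any codimension \cite{Wang2}.
The results (a) and (b) hold in the hyperbolic space $\mathbb{H}^N$ as well.

The proof of (c) depends on isothermal coordinates, while in (a) and (b) the direction of $\bH$ is fixed in the normal bundle.
Here we allow any dimension, and we let $\bH$ turn freely.
On the open set where $\nabla|\bH|^2 \ne 0$, let $T$ be the unit vector field in the direction of this gradient.
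Its integral curves are {\it geodesic lines of curvature} when
\begin{equation}\label{hyp}
\nabla_T T = 0 \qquad {\rm and} \qquad h(T,X) = 0 \quad {\rm for\ all}\ \ X \perp T.
\end{equation}
Geometrically, the level sets of $|\bH|$ are then parallel submanifolds of the ambient space (see Lemma~\ref{tube}).
We prove the following.

\begin{thm}\label{main}
Let $M$ be a biharmonic submanifold of $\E^N$ or $\mathbb{H}^N$.
Then {\rm (\ref{hyp})} holds on no nonempty open subset of $\{\nabla |\bH|^2 \neq 0\}$.
In particular, if the gradient lines of $|\bH|$ are geodesic lines of curvature, then $M$ is minimal.
\end{thm}

This does not settle Conjecture~1, or its version for complete submanifolds, in general.
We give two classes in which (\ref{hyp}) is forced by the biharmonic equation.
The case $\xi_0=0$ of the first one recovers (a) and (b).

\begin{cor}\label{cor1}
Let $M$ be a biharmonic submanifold of $\E^N$ or $\mathbb{H}^N$.
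If $\bH = \xi_0 + \lambda\xi$ for some parallel normal fields $\xi_0, \xi$ and some function $\lambda$, then $M$ is minimal.
\end{cor}

\begin{cor}\label{cor2}
Let $\phi_i : M_i \rightarrow S^{N_i}\ (1 \le i \le k)$ be arbitrary immersions into unit spheres,
and let $(\gamma,\rho_1,\cdots,\rho_k)$ be a unit speed curve in $\E^{N_0}\times(0,\infty)^k$. If
$$
\bx(r,p_1,\cdots,p_k) = \big(\gamma(r),\ \rho_1(r)\phi_1(p_1),\ \cdots,\ \rho_k(r)\phi_k(p_k)\big)
$$
is biharmonic, then it is minimal.
\end{cor}

The factors $\phi_i$ need not be homogeneous or minimal, and their normal bundles need not be flat.
Rotational examples were studied earlier for hypersurfaces \cite{MOR} and for surfaces in $\E^4$ \cite{Maeta}.

The proof runs as follows.
Under (\ref{hyp}), $M$ is locally a partial tube in the sense of Carter and West \cite{CW}.
It is determined by one level set $L$ and a curve $c$ in the space of parallel normal fields of $L$.
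We continue $c$ analytically in the direction in which $|\bH|$ increases.
The strategy of seeking a contradiction at the end of such a continuation is due to Fu, Hong and Yang \cite{FHY1}, \cite{FHY2}.
Their argument rests on a first order system for the principal curvatures.
That system is not available here, since $c$ satisfies an equation of fourth order.

We show instead that the continuation can stop only when the level sets collapse onto a focal submanifold.
The extrinsic cut-off argument of \cite{AM} bounds $|\bH|$ by the inverse distance to the focal point,
and this bound allows only one direction to collapse.
The remaining singularity has codimension two, so a subharmonic function can blow up there.
We exclude it with the tangential part of (\ref{biharmonic}), which yields an almost monotone quantity.
This quantity first forces the collapsing curves to be round circles,
and then prescribes a growth rate of $|\bH|$ which the normal part of (\ref{biharmonic}) forbids.

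Section~2 derives the equations along a gradient line.
Section~3 proves Theorem~\ref{main}, and Section~4 proves the corollaries.

\section{\bf Preliminaries}\label{Pre}

The ambient space is $\E^N$ until the end of Section~3, where we treat $\mathbb{H}^N$.
We write $D$ for the flat connection, $\nabla^\perp$ for the normal connection of $M$ and $A_\xi$ for its shape operators.
It is convenient to put
$$
\tau := n\bH = \Delta\bx, \qquad f := |\tau|.
$$
The next lemma is known (cf.~\cite{AM}, \cite{Jiang}).

\begin{lemm}\label{basic}
Let $M$ be biharmonic, and let $\{e_i\}$ be an orthonormal tangent frame. Then
\begin{equation}\label{sub}
\Delta f \ge f^3/n \quad {\rm wherever}\ \ f>0,
\end{equation}
and every tangent vector $X$ satisfies
\begin{equation}\label{tan}
({\rm div}\,A_\tau)(X) = -\sum_{i=1}^n \la D_{e_i}\tau, h(e_i,X)\ra = \frac14 X(f^2).
\end{equation}
\end{lemm}

\begin{proof}
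We have $\frac12\Delta f^2 = \la\Delta\tau,\tau\ra + |\nabla^\perp\tau|^2 + |A_\tau|^2$.
Since $|\nabla^\perp \tau| \ge |\nabla f|$ and ${\rm trace}\,A_\tau = f^2$, this gives (\ref{sub}).
Denote the sum in (\ref{tan}) by $Z(X)$.
The divergence of $\la A_\tau Y,X\ra = -\la D_Y\tau,X\ra$ is $-\la \Delta\tau,X\ra - Z(X) = -Z(X)$.
By the Codazzi equation, the divergence of $\la A_\tau Y,X\ra = \la\tau,h(Y,X)\ra$ is $Z(X)+\frac12X(f^2)$.
Comparing the two expressions gives (\ref{tan}).
\end{proof}

If $M$ is written locally as the graph of a map $y$, the normal part of (\ref{biharmonic})
expresses $g^{ij}g^{kl}\partial_{ijkl}y$ as an analytic function of the derivatives of $y$ of order at most three.
Smooth solutions of analytic elliptic systems are analytic \cite{Morrey}.
Hence a biharmonic submanifold is real analytic.

From now on, suppose that $M$ is biharmonic and that $\nabla f^2\ne0$ and (\ref{hyp}) hold on a nonempty open set.
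As $T^\perp$ is integrable and $\nabla_TT=0$, the one-form dual to $T$ is closed.
So a smaller open set is a product $I\times L$ with coordinates $(r,p)$, where $0 \in I$, $L$ is connected,
$T=\partial_r=\nabla r$ and
$$
f=f(r)>0, \qquad f'>0 .
$$
A prime always means $\partial_r$.

Regard $L$ as a submanifold of $\E^N$ by means of $\phi:=\bx(0,\cdot)$,
with second fundamental form $\alpha$ and shape operators $B_\xi$.
Let $\V$ be the space of all parallel normal fields of $L$.
The inner product of two such fields is constant.
Thus $\V$ is a Euclidean space, and evaluation at any $p\in L$ identifies it with a subspace of the normal space of $L$ at $p$.
The following is a special case of a decomposition theorem of Tojeiro \cite{Tojeiro}.

\begin{lemm}\label{tube}
There is an analytic unit speed curve $c:I\rightarrow\V$ with $c(0)=0$ and
\begin{equation}\label{param}
\bx(r,p)=\phi(p)+c(r)(p).
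\end{equation}
\end{lemm}

\begin{proof}
For a vector field $X$ on $L$, (\ref{hyp}) gives $\partial_r (X\bx) = D_XT=d\bx(\nabla_XT)$, and $\nabla_XT\perp T$.
Therefore the space $d\bx_{(r,p)}(T_pL)$ does not depend on $r$.
It follows that $\bx(r,\cdot)-\phi=\int_0^r T\,dr$ is normal to $L$ and that its derivatives are tangent to $L$.
\end{proof}

By the Ricci equation, each $B_v$ with $v\in\V$ commutes with all shape operators of $L$.
For $v\in \V$ and $p \in L$, define
$$
w(v,p):=\det(1-B_v), \qquad \bk(v,p):={\rm trace}\ \alpha\big((1-B_v)^{-1}\cdot\,,\cdot\big),
$$
the latter where $w\neq0$. Unless stated otherwise, these are evaluated at $v=c(r)$.
At a fixed $p$, choose an orthonormal basis $e_1,\cdots,e_{n-1}$ of $T_pL$ which diagonalizes every $B_v$, $v\in\V$, and set
$$
\kappa_i:=\alpha(e_i,e_i), \qquad \ell_i(r):=1-\la\kappa_i,c(r)\ra .
$$
Then $w=\prod\ell_i$, $\bk=\sum\kappa_i/\ell_i$ and $w'/w=-\la\bk,c'\ra$.

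The level $L_r:=\bx(r,\cdot)$ has differential $1-B_c$ and the same tangent spaces as $L$.
Its shape operators are $B_\xi(1-B_c)^{-1}$, and the trace of its second fundamental form is $\bk$.
The Laplace operator of $M$ splits as $\Delta=\cL+\Delta_r$, where
\begin{equation}\label{split}
\cL\varphi=\frac{(w\varphi')'}{w}, \qquad
\Delta_r\varphi=\frac1w\,{\rm div}_L\big(w(1-B_c)^{-2}\nabla^L\varphi\big).
\end{equation}
Since $\Delta_r\bx=\bk$, we get
\begin{equation}\label{tau}
\tau=\cL c+\bk=c''+\bk-\la\bk,c'\ra c'.
\end{equation}
The diagonal entries of $A_\tau$ in the directions $T,e_1,\cdots,e_{n-1}$ are
$$
\sigma:=\la\tau,c''\ra, \qquad \mu_i:=\la\tau,\kappa_i\ra/\ell_i .
$$

\begin{lemm}\label{line}
Along each gradient line, and for each $v\in\V$, we have
\begin{gather}
(wf')'\ge wf^3/n, \label{flux}\\
\sigma+\sum_i\mu_i=f^2, \qquad \sigma'+\sum_i(\sigma-\mu_i)\frac{\ell_i'}{\ell_i}=\frac12ff', \label{stress}\\
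(\cL+\Delta_r)\la\tau,v\ra=\sum_i\frac{\mu_i\la\kappa_i,v\ra}{\ell_i}. \label{comp}
\end{gather}
\end{lemm}

\begin{proof}
Inequality (\ref{flux}) is (\ref{sub}), and the first part of (\ref{stress}) is ${\rm trace}\,A_\tau=f^2$.
By (\ref{hyp}) we have $A_\tau T=\sigma T$, so $({\rm div}A_\tau)(T)={\rm div}(\sigma T)-\la A_\tau,\nabla T\ra$.
The operator $\nabla T$ has the eigenvalue $\ell_i'/\ell_i$ in the direction $e_i$.
Hence (\ref{tan}) gives the second part of (\ref{stress}).
Finally, $\tau$ is a normal field of $L_r$, and $v$ is a parallel one.
So $\Delta_r\la\tau,v\ra-\la\Delta_r\tau,v\ra$ is the inner product of the shape operators of $L_r$ with respect to $\tau$ and $v$.
This is the right side of (\ref{comp}), and $\la\Delta_r\tau,v\ra=-\cL\la\tau,v\ra$ by (\ref{biharmonic}).
\end{proof}

\section{\bf Proof of Main Theorem}\label{proof}

We keep the assumptions made after Lemma~\ref{basic} and derive a contradiction.
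The letter $C$ denotes positive constants, which may depend on the point $p\in L$ under consideration.

Let $[0,b)$ be the largest interval to which $c$ extends analytically with $w(c(r),\cdot)\not\equiv0$ on $L$ for every $r$.
The extension still has unit speed, and we extend $\bx$ by (\ref{param}).
It is an immersion wherever $w\ne0$.
After multiplication by powers of $w$, the equations $\Delta\tau=0$ and $|\tau(r,p)|^2=|\tau(r,\tilde p)|^2$
become identities between analytic functions.
So they persist wherever $w\neq0$, and $f^2$ is an analytic function on $[0,b)$.

Fix $p$. Up to the first zero of $w(c(\cdot),p)$, inequality (\ref{flux}) gives
\begin{equation}\label{delta}
wf'\ge\delta:=f'(0)>0 .
\end{equation}
Since $f'$ stays finite inside $[0,b)$, there is no such zero.
Thus all the $\ell_i$ are positive, and (\ref{split})--(\ref{delta}) hold on the whole of $[0,b)\times L$.

\begin{lemm}\label{end}
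The number $b$ is finite, and $c_*:=\lim_{r\to b}c(r)$ satisfies $w(c_*,p)=0$ for every $p\in L$.
\end{lemm}

\begin{proof}
Suppose that $b=\infty$. Take $R\ge4$, and let $\chi$ equal $1$ on $[0,R]$, vanish on $[2R,\infty)$ and be linear in between.
Multiply (\ref{flux}) by $f^{R-3}\chi^R$ and integrate by parts.
The boundary term at $0$ has a favorable sign, and completing the square in $f'$ gives
$$
\frac1n\int w(f\chi)^R\le\frac{R^2}{4(R-3)}\int w(f\chi)^{R-2}\chi'^2\le R\int w(f\chi)^{R-2}\chi'^2 .
$$
H\"older's inequality now yields
$$
f(0)^R\int_0^1w\le\int w(f\chi)^R\le(nR)^{R/2}\int w|\chi'|^R\le\Big(\frac nR\Big)^{R/2}\int_0^{2R}w .
$$
As $w\le Ce^{Cr}$, this fails for large $R$. Hence $b<\infty$, and $c_*$ exists because $|c'|=1$.

Next suppose that $w(c_*,p)\ne0$ for some $p$.
By (\ref{split}) and (\ref{tau}), the value of $\Delta_r\tau$ at $p$ is an affine function of $c''$,
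whose coefficients are analytic in $(c,c')$ for $c$ near $c_*$.
If a superscript $\V$ denotes the orthogonal projection onto $\V$, then at $p$ we have
$$
c''=\big(\tau-\bk+\la\bk,c'\ra c'\big)^{\V}, \qquad \tau''=\la\bk,c'\ra\tau'-\Delta_r\tau .
$$
This is an analytic system of ordinary differential equations for $(c,c',\tau,\tau')$, and it is affine in $(\tau,\tau')$.
Since $c\to c_*$ and $|c'|=1$, Gronwall's inequality bounds $|\tau|^2+|\tau'|^2$.
So $c$ extends analytically beyond $b$, against the choice of $b$.
\end{proof}

Put
$$
s:=b-r, \qquad d(r):=|c(r)-c_*|.
$$
Then $0<d\le s$, and $c_*\ne0$ because $w(0,p)=1$.
The next estimate is the cut-off argument of \cite{AM}, applied to the curve $c$.

\begin{lemm}\label{KO}
We have $f\le C/d$ for $r$ near $b$.
\end{lemm}

\begin{proof}
Fix $r_0$ near $b$, and put $\rho:=d(r_0)/2$ and $\psi:=|c-c(r_0)|^2$.
The set $\{\psi\le\rho^2\}$ is a compact subset of $(0,b)$.
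On this set $|\psi'|\le2\rho$, and (\ref{tau}) gives
$$
\cL\psi=2+2\la c-c(r_0),\tau\ra+2\sum_i\Big(1-\frac{\ell_i(r_0)}{\ell_i}\Big)\le2n+2\rho f .
$$
At a maximum point of $F:=(\rho^2-\psi)f$ on this set, we have $(\rho^2-\psi)f'=f\psi'$ and
$$
0\ge\cL F\ge\frac{(\rho^2-\psi)f^3}{n}-\frac{2f\psi'^2}{\rho^2-\psi}-f(2n+2\rho f).
$$
Multiplication by $(\rho^2-\psi)/f$ gives $F^2/n\le(8+2n)\rho^2+2\rho F$.
Hence $\rho^2f(r_0)\le\max F\le C\rho$.
\end{proof}

\begin{lemm}\label{one}
The kernel of $1-B_{c_*}$ is one-dimensional at every $p\in L$.
\end{lemm}

\begin{proof}
The kernel is nonzero by Lemma~\ref{end}.
If its dimension at $p$ is at least two, then two of the $\ell_i$ are $O(d)$, and so $w\le Cd^2\le Cs^2$.
By (\ref{delta}), this implies $\liminf_{r\to b}sf>0$.

Introduce the variable
\begin{equation}\label{t}
t:=\int_0^r\frac{dr}{w}, \qquad {\rm so\ that}\quad \partial_t=w\,\partial_r,\quad \partial_t^2=w^2\cL .
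\end{equation}
Since $d$ is $1$-Lipschitz, integration over $[r-d(r),r]$ shows that $t\ge1/(Cd)$ near $b$.
Thus $t\to\infty$, and $f\le Ct$ by Lemma~\ref{KO}.
The derivative $f_t=wf'$ is increasing, so it is bounded.
Then (\ref{flux}) gives $\int_0^bwf^3<\infty$, and (\ref{delta}) gives $\int_0^bf^3/f'<\infty$.
By the Cauchy--Schwarz inequality,
$$
s^2\le\int_r^b\frac{f^3}{f'}\ \int_r^b\frac{f'}{f^3}\le\frac{1}{2f(r)^2}\int_r^b\frac{f^3}{f'} .
$$
Hence $sf\to0$, which is a contradiction.
\end{proof}

After shrinking $L$, the kernel is spanned by an analytic unit vector field $E$.
Since $B_{c_*}$ commutes with all shape operators, $\alpha(E,X)=0$ for $X\perp E$.
We take $e_1=E$ and write $\kappa,\ell,\mu$ for $\kappa_1,\ell_1,\mu_1$. Then $\la\kappa,c_*\ra=1$ and
\begin{equation}\label{regular}
w=\ell w_0, \qquad \bk=\frac{\kappa}{\ell}+\bk_0, \qquad (1-B_c)^{-2}=\frac{E\otimes E}{\ell^2}+P_0 .
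\end{equation}
Here $w_0$, $\bk_0$ and $P_0$ are the contributions of $E^\perp$.
They are analytic functions of $(c,p)$ near $\{c_*\}\times L$, and $w_0>0$ there.

All limits below are taken as $r\to b$ with $p$ fixed.
Since $\ell\le Cd\le Cs$, inequality (\ref{delta}) and Lemma~\ref{KO} give
$$
f\to\infty, \qquad \ell f=O(1).
$$
For $i\ge2$ we have $\mu_i=O(f)$ and $\ell_i'/\ell_i=O(1)$.
So the first part of (\ref{stress}) gives
\begin{equation}\label{sigma}
\sigma=f^2-\mu+O(f), \qquad \ell\sigma=O(f).
\end{equation}
Multiplying the second part by $\ell^2$ and eliminating $\mu$, we obtain the key identity
\begin{equation}\label{key}
(\ell^2\sigma)'=\ell\ell'f^2+\frac12\ell^2ff'+O(\ell f).
\end{equation}

\begin{lemm}\label{circle}
The field $\kappa$ belongs to $\V$, so that $\ell$ depends only on $r$. Moreover,
$$
\ell f\to0, \qquad \ell/s\to|\kappa|, \qquad \ell'\to-|\kappa|, \qquad c'\to\kappa/|\kappa| .
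$$
\end{lemm}

\begin{proof}
By (\ref{key}), the bounded function $\ell^2(f^2-2\sigma)$ has derivative $\ell^2ff'+O(1)$. Hence
\begin{equation}\label{finite}
\int_0^b\ell^2ff'\,dr<\infty .
\end{equation}
Take $r_0$ near $b$.
Since $\ell'$ is bounded and $\ell\to0$, there is an interval $[r_0,r_1]\subset[0,b)$ of length $\ell(r_0)/C$
on which $\frac12\le\ell/\ell(r_0)\le\frac32$.
On it, $w$ is comparable to $w(r_0)$, so (\ref{flux}) gives $f'\ge(r-r_0)f(r_0)^3/C$. Therefore
$$
\int_{r_0}^{r_1}\ell^2ff'\,dr\ge\frac{\big(\ell(r_0)f(r_0)\big)^4}{C},
$$
and (\ref{finite}) shows that $\ell f\to0$.

Now multiply (\ref{tau}) by $\ell$. We find $\ell c''+\kappa-\la\kappa,c'\ra c'\to0$.
Because $\ell'=-\la\kappa,c'\ra$, the inner product with $\kappa$ gives $(\ell\ell')'\to|\kappa|^2$.
Both $\ell$ and $\ell\ell'$ tend to zero, so two integrations give $\ell/s\to|\kappa|$ and $\ell'\to-|\kappa|$.
Since $|c'|=1$, the last limit means that $c'(r)(p)\to\kappa(p)/|\kappa(p)|$.
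This holds for every $p$, and hence $e:=\kappa/|\kappa|$ is the limit of $c'$ in $\V$.
Finally, $|\kappa|=1/\la e,c_*\ra$ is constant.
\end{proof}

\begin{lemm}\label{growth}
We have $f=O(s^{-1/4})$ and $\mu=O(1)$.
\end{lemm}

\begin{proof}
Let $v\in\V$.
By (\ref{tau}), (\ref{regular}) and Lemma~\ref{circle}, the function $\la\tau,v\ra$ is the sum of a function of $r$ alone and of
$$
\la\bk_0,v\ra-\la\bk_0,c'\ra\la c',v\ra .
$$
The derivatives of this last function along $L$ stay bounded.
As $\ell$ is constant along $L$, (\ref{split}) and (\ref{regular}) give
\begin{equation}\label{lateral}
\Delta_r\la\tau,v\ra=O(\ell^{-2}), \qquad {\rm and}\qquad
\Delta_r\la\tau,v\ra=O(1)\quad{\rm if}\ \ E\la\tau,v\ra\equiv0 .
\end{equation}

Put $u:=\la\tau,\kappa\ra=\ell\mu$. Since $\tau\perp c'$ and $c'\to\kappa/|\kappa|$, we have $u=o(f)$.
In the variable (\ref{t}), equations (\ref{comp}) and (\ref{lateral}) yield
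$$
\partial_t^2\la\tau,v\ra=w_0^2\,u\,\la\kappa,v\ra+O(1)=o(f).
$$
The vector $\tau-\tau^\V=\bk_0-\bk_0^\V$ is bounded, so $|\partial_t^2\tau^\V|=o(|\tau^\V|)$.
Gronwall's inequality for $\varepsilon|\tau^\V|+|\partial_t\tau^\V|$ then gives $f=O(e^{\varepsilon t})$ for every $\varepsilon>0$.
Since $w$ is comparable to $s$, we have $t=O(\log(1/s))$. This proves the first assertion.

For the second, we claim that $Eu\equiv0$.
Regard $E$ as a unit tangent vector of $M$.
Then $h(E,X)=0$ for $X\perp E$, and $h(E,E)=(\kappa-\la\kappa,c'\ra c')/\ell$.
Since $Ef=0$, equation (\ref{tan}) gives $\la D_E\tau,h(E,E)\ra=0$.
Also $\la D_E\tau,c'\ra=-\la\tau,h(E,T)\ra=0$, and therefore $\la D_E\tau,\kappa\ra=0$.
The vector $D_E\kappa$ is tangent to $L$, because $\kappa\in\V$. This proves the claim.

Now (\ref{comp}) with (\ref{lateral}) gives the first of the following equations, and (\ref{tau}) gives the second:
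$$
\cL u=\frac{|\kappa|^2u}{\ell^2}+O(f), \qquad
\cL\ell=\la\kappa,\bk-\tau\ra=\frac{|\kappa|^2}{\ell}+O(f).
$$
The singular terms cancel in the derivative of the Wronskian $W:=w(\ell u'-u\ell')=w\ell^2\mu'$. Namely,
\begin{equation}\label{wronski}
W'=w(\ell\,\cL u-u\,\cL\ell)=O\big(\ell^2f(1+|\mu|)\big)=O\big(s^{7/4}(1+|\mu|)\big).
\end{equation}
We already know that $\mu=O(f/\ell)=O(s^{-5/4})$, so $W$ has a limit.
The limit is zero, since otherwise $|\mu|$ would be comparable to $s^{-2}$.
Thus (\ref{wronski}) gives $W=O(s^{3/2})$, whence $\mu'=O(s^{-3/2})$ and $\mu=O(s^{-1/2})$.
A second use of (\ref{wronski}) gives $W=O(s^{9/4})$ and $\mu'=O(s^{-3/4})$. Hence $\mu$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} in $\E^N$]
We rewrite (\ref{key}) as
$$
\Big(\ell^2\sigma-\frac14\ell^2f^2\Big)'=\frac12\ell\ell'f^2+O(\ell f).
$$
By (\ref{sigma}) and Lemma~\ref{growth}, $\sigma=(1+o(1))f^2$.
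By Lemma~\ref{circle}, the expression in parentheses is therefore $(\frac34+o(1))|\kappa|^2s^2f^2$ and tends to zero,
while the right side is $-(\frac12+o(1))|\kappa|^2sf^2$.
Regard $f$ as a function of $s$, and put $J(s):=\int_0^s\tilde s\,f(\tilde s)^2\,d\tilde s$.
Integration from $r$ to $b$ gives
$$
s\,\frac{dJ}{ds}=s^2f^2=\Big(\frac23+o(1)\Big)J .
$$
It follows that $J\ge s^{3/4}/C$ for small $s$. But Lemma~\ref{growth} gives $J=O(s^{3/2})$.
This contradiction proves the first assertion of the theorem.

If (\ref{hyp}) holds on all of $\{\nabla f^2\ne0\}$, this set must be empty.
Then $f$ is constant, and it vanishes by (\ref{sub}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} in $\mathbb{H}^N$]
View $\mathbb{H}^N$ as the hyperboloid $\la\bx,\bx\ra=-1$ in Minkowski space,
and let $\tau$ be $n$ times the mean curvature vector of $M$ in $\mathbb{H}^N$.
Then $\Delta\bx=\tau+n\bx$, and the biharmonic equation (cf.~\cite{FHY2}) reads
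$$
\Delta\tau=n\tau-f^2\bx .
$$
Both $\tau$ and its first derivatives are orthogonal to $\bx$.
Also $\Delta\tau$ is normal to $M$ and $\la\Delta\tau,\tau\ra\ge0$.
So Lemma~\ref{basic} holds, and $M$ is again analytic.

Define $h$, $\alpha$, $B_\xi$ and $\V$ with respect to Minkowski space; this does not affect (\ref{hyp}) or (\ref{tan}).
The space $\V$ contains $\phi$ and is therefore Lorentzian.
We have $\bx(r,\cdot)\in\V$ and $\ell_i=-\la\kappa_i,\bx\ra$.
Only two formulas of Section~2 change: the left side of (\ref{tau}) becomes $\tau+n\bx$,
and the right side of (\ref{comp}) gains the term $n\la\tau,v\ra-f^2\la\bx,v\ra$.
We check their effect on each lemma.
While $\bx$ stays in a compact set, the length of a vector orthogonal to $\bx$ is comparable to any fixed Euclidean norm.

In Lemma~\ref{end}, the bound $w\le Ce^{Cr}$ still holds.
The new term $f^2\bx$ in $\tau''$ is orthogonal to $\tau'$, so it does not enter the Gronwall estimate for $|\tau|^2+|\tau'|^2$.

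In Lemmas~\ref{KO} and \ref{one}, let $d$ be the hyperbolic distance from $\bx(r,p)$ to its limit $\bx_*$.
The function $\psi=\la c-c(r_0),c-c(r_0)\ra$ is at least the squared hyperbolic distance from $\bx(r,p)$ to $\bx(r_0,p)$.
On $\{\psi\le\rho^2\}$ we get $|\psi'|\le C\rho$ and $\cL\psi\le C+C\rho f$, which is all that the proof uses.

In Lemma~\ref{circle}, the nonzero vector $\kappa$ is orthogonal to $\bx_*$ and hence spacelike.
The additional term $n\ell\bx$ tends to zero.

In Lemma~\ref{growth}, the function $\la\bx,v\ra$ depends only on $r$.
The new term in (\ref{comp}) contributes $O(\ell^2f^2)=O(1)$ to $\partial_t^2\la\tau,v\ra$.
For $v=\kappa$ it equals $nu+\ell f^2=O(f)$, and the new term in $\cL\ell$ is $n\ell$.
Thus all five lemmas hold, and so does (\ref{key}). The proof ends as in $\E^N$.
\end{proof}

\section{\bf Proofs of Corollaries}\label{cors}

\begin{proof}[Proof of Corollary~\ref{cor1}]
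Suppose that $M$ is not minimal. By (\ref{sub}), $f$ is not constant.
After changing notation, we may write $\tau=\xi_0+\lambda\xi$ with $|\xi|=1$ and $\xi_0\perp\xi$.
Then $f^2=|\xi_0|^2+\lambda^2$.
We verify (\ref{hyp}) by the usual Codazzi argument (cf.~\cite{FHY2}).

Put $S:=A_\xi+\frac{\lambda}{2}$, and work on an open set where $\nabla f^2\ne0$ and $S$ has constant rank.
Equation (\ref{tan}) says that $ST=0$.
Since $\xi$ is parallel, $A_\xi$ is a Codazzi tensor, and hence
$$
(\nabla_TS)X=-S\nabla_XT+\frac12(T\lambda)X \qquad {\rm for}\ \ X\perp T .
$$
If $X$ were a unit vector field in $\ker S$, the inner product with $X$ would give $T\lambda=0$, which is false.
So $\ker S=\mathbb{R}T$.
The inner product with $T$ gives $S\nabla_TT=0$, and thus $\nabla_TT=0$.
By the Ricci equation, every shape operator commutes with $S$, and therefore has $T$ as an eigenvector.
This is (\ref{hyp}), contrary to Theorem~\ref{main}.
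\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Let $g_i$ be the metric induced by $\phi_i$, let $\Delta_i$ be its Laplace operator, and put $m_i:=\dim M_i$.
Then $g=dr^2+\sum\rho_i^2g_i$, and the $r$-curves are geodesic lines of curvature.
Moreover $\Delta=\cL+\sum\rho_i^{-2}\Delta_i$, where $\cL$ is given by (\ref{split}) with $w=\prod\rho_i^{m_i}$.

Write $\Delta_i\phi_i=-m_i\phi_i+\tau_i$.
The vector $\tau_i$ is orthogonal to $\phi_i$ and to $d\phi_i$, which gives $\la\Delta_i\tau_i,\phi_i\ra=|\tau_i|^2$.
The $i$-th block of $\tau$ has the form $a_i(r)\phi_i+\tau_i/\rho_i$.
So the $\phi_i$-component of $\Delta\tau=0$ is
$$
\cL a_i-\frac{m_ia_i}{\rho_i^2}+\frac{|\tau_i|^2}{\rho_i^3}=0 .
$$
Hence each $|\tau_i|$ is constant, and $|\bH|$ depends only on $r$.
Its gradient lines are therefore $r$-curves, and Theorem~\ref{main} shows that the immersion is minimal.
\end{proof}

\begin{thebibliography}{99}

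\bibitem{Abraham} Abraham,
{\it Every biharmonic hypersurface in Euclidean space is minimal}, preprint (2026), as cited in \cite{FHY1}.

\bibitem{AM} K.~Akutagawa and S.~Maeta,
{\it Biharmonic properly immersed submanifolds in Euclidean spaces}, Geom. Dedicata {\bf 164} (2013), 351--355.

\bibitem{CW} S.~Carter and A.~West,
{\it Partial tubes about immersed manifolds}, Geom. Dedicata {\bf 54} (1995), 145--169.

\bibitem{Chen} B.-Y.~Chen,
{\it Some open problems and conjectures on submanifolds of finite type}, Soochow J. Math. {\bf 17} (1991), 169--188.

\bibitem{Dimi} I.~Dimitri\'c,
{\it Submanifolds of $E^m$ with harmonic mean curvature vector}, Bull. Inst. Math. Acad. Sinica {\bf 20} (1992), 53--65.

\bibitem{FHY1} Y.~Fu, M.-C.~Hong and D.~Yang,
{\it Biharmonic hypersurfaces in space forms}, arXiv:2610.04165.

\bibitem{FHY2} Y.~Fu, M.-C.~Hong and D.~Yang,
{\it Biharmonic submanifolds in nonpositive space forms}, arXiv:2611.04159.

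\bibitem{HV} T.~Hasanis and T.~Vlachos,
{\it Hypersurfaces in $E^4$ with harmonic mean curvature vector field}, Math. Nachr. {\bf 172} (1995), 145--169.

\bibitem{Jiang} G.~Y.~Jiang,
{\it The conservation law for $2$-harmonic maps between Riemannian manifolds}, Acta Math. Sinica {\bf 30} (1987), 220--225.

\bibitem{Maeta} S.~Maeta,
{\it Biharmonic rotational surfaces in the four-dimensional Euclidean space are minimal}, arXiv:2605.09587.

\bibitem{MOR} S.~Montaldo, C.~Oniciuc and A.~Ratto,
{\it On cohomogeneity one biharmonic hypersurfaces into the Euclidean space}, J. Geom. Phys. {\bf 106} (2016), 305--313.

\bibitem{Morrey} C.~B.~Morrey, Jr.,
{\it On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I},
Amer. J. Math. {\bf 80} (1958), 198--218.

\bibitem{Tojeiro} R.~Tojeiro,
{\it A decomposition theorem for immersions of product manifolds}, Proc. Edinb. Math. Soc. {\bf 59} (2016), 247--269.

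\bibitem{Wang1} Z.~Wang,
{\it Minimality and nonlinear spectral rigidity of hypersurfaces in real space forms}, arXiv:2610.00214.

\bibitem{Wang2} Z.~Wang,
{\it Chen's conjecture for surfaces in Euclidean space}, arXiv:2612.43909.

\end{thebibliography}

\end{document}
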